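\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\PP{{\mathbb P}} \def\ZZ{{\mathbb Z}}
\def\dmax{\overline{d}} \def\dmin{\underline{d}}
\def\BB{{\mathcal B}} \def\Bez{\operatorname{Bez}} \def\sgn{\operatorname{sgn}}

\title{Determinantal formulae for mixed multihomogeneous resultants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multihomogeneous systems whose Weyman complex reduces to a single matrix
have been classified when the multidegrees of the equations are equal or
proportional. We treat arbitrary positive multidegrees.
We find all pure formulae, of Sylvester, Koszul, B\'ezout or intermediate type,
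and put them in bijection with orderings of the variable groups. This extends
the theorems of Dickenstein and Emiris and of Sturmfels and Zelevinsky to mixed
systems.
For hybrid formulae we prove a criterion valid for all systems. When every
projective factor has dimension at least three, we deduce a classification in
closed form, with all determinantal degree vectors.
The bound three is optimal unless $\mathrm{P}=\mathrm{NP}$: deciding whether a
determinantal vector exists is strongly NP-hard once planes are allowed, and
$\Sigma_2^p$-complete once lines are allowed.
We conclude with a description of all these matrices by Bezoutians, and with
examples.
\end{abstract}

\section{Introduction}\label{Sintro}

A resultant is most useful when it is the determinant of one explicit matrix.
This paper studies such formulae for $n+1$ multihomogeneous polynomials
$f_0,\dots,f_n$ on $\PP^{l_1}\times\dots\times\PP^{l_r}$, where
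$n=l_1+\dots+l_r$. The polynomial $f_i$ has degree $d_{ik}\ge1$ in the $k$-th
group of variables. The system is \emph{unmixed} if $d_{ik}$ does not depend on
$i$, and \emph{mixed} otherwise. Every \emph{degree vector} $m\in\ZZ^r$ defines
a \emph{Weyman complex}, whose determinant is the resultant, and $m$ is
\emph{determinantal} if this complex has two terms. As in the works cited below,
a determinantal formula means the matrix of such a complex. It is \emph{pure} if
each of the two terms comes from a single term of the Koszul complex, as for the
matrices of Sylvester and B\'ezout, and \emph{hybrid} otherwise.

The unmixed case, of degree $(d_1,\dots,d_r)$, is governed by the \emph{defects}
$\delta_k=l_k-\lceil l_k/d_k\rceil$. Weyman and Zelevinsky \cite{WZ} proved that
a determinantal vector exists iff all $\delta_k\le2$. Sturmfels and Zelevinsky
\cite{SZ} found $r!$ Sylvester-type formulae when all defects vanish. Our
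starting point is the work of Dickenstein and Emiris \cite{DE}. They showed that
a pure formula, and in particular a pure B\'ezout-type formula, exists iff all
defects vanish. They also indexed the B\'ezout-type formulae by the permutations
of the groups and wrote down their matrices
\cite[Thms.~4.5, 6.2, 6.7, 6.13]{DE}.

Less is known about mixed systems. D'Andrea and Dickenstein \cite{DD} settled the
case $r=1$. The closest work to ours is that of Emiris and Mantzaflaris
\cite{EM} on \emph{scaled} systems, where $d_{ik}=s_id_k$. They described the
pure formulae of these systems, and introduced the boxes of determinantal
vectors that we adapt in Section~\ref{Sbox}. Koszul-type formulae are also known
on $\PP^1\times\PP^1$ \cite{BMT} and for some families of multilinear systems
\cite{BFMT18}, \cite{BFMT21}. The problem of classifying the mixed case in the
manner of \cite{WZ} is posed in \cite[Sec.~1]{BFMT18}.

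We answer this problem as follows.
First, we give a criterion for a vector to be determinantal, for arbitrary
positive degrees (Theorem~\ref{Tcrit}), and solve it in closed form when all
$l_k\ge3$ (Theorem~\ref{Tclass}). In that case a determinantal vector exists iff
each group satisfies one inequality and at most two groups are of an exceptional
kind. We list and count all such vectors. We also list them when all $l_k\ge2$
and all $d_{ik}\ge2$ (Theorem~\ref{Tbox}).
Second, we show that restrictions of this sort cannot be avoided. The existence
of a determinantal vector is strongly NP-hard to decide when all $l_k\ge2$
(Theorem~\ref{Tplanes}), and $\Sigma_2^p$-complete in general
(Theorem~\ref{Tlines}).
Third, we classify the pure formulae with no restriction on the dimensions
(Theorem~\ref{Tpure}). They exist iff the polynomials are linear in every group
with $l_k\ge2$, and their degrees differ in at most two groups. Koszul-type
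formulae allow two such groups, Sylvester-type formulae one, and B\'ezout-type
formulae none. Thus the equivalence of the Sylvester and B\'ezout types found in
\cite{DE} becomes a strict hierarchy. Positivity of the degrees, which is also
assumed in \cite{DE}, is needed here (Theorem~\ref{Tzero}).

To make the new formulae explicit, we express their matrices by signed sums of
Bezoutians, over $\ZZ$ (Theorem~\ref{Texplicit}). For $r=1$ this is the
construction of \cite{Jou}, \cite{DD}. Other cases appear in \cite{DE},
\cite{CM} and \cite{EM}, and Groh and Zach \cite{GZ} have recently given an
algorithm that computes Weyman complexes on toric varieties.

The next section fixes the notation. Section~\ref{Scrit} proves the criterion and
Section~\ref{Sbox} derives the classification. Section~\ref{Shard} deals with
factors of small dimension, and Section~\ref{Spure} with pure formulae. The
matrices are constructed in Section~\ref{Sexplicit}. Examples and open questions
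close the paper.

\section{Preliminary observations}\label{Sprelim}

Let $X=\PP^{l_1}\times\dots\times\PP^{l_r}$, over an algebraically closed field of
characteristic zero. Put $[r]=\{1,\dots,r\}$ and $E=\{0,\dots,n\}$, and write
$l(A)=\sum_{k\in A}l_k$ for $A\subset[r]$. For $i\in E$, let $f_i$ be the generic
form of multidegree $(d_{i1},\dots,d_{ir})$. \emph{All $d_{ik}$ are positive
unless we say otherwise.} For $I\subset E$, put $d_{I,k}=\sum_{i\in I}d_{ik}$ and
$d_I=(d_{I,1},\dots,d_{I,r})$.

Twist the Koszul complex of $f_0,\dots,f_n$ by $\mathcal O_X(m)$. Its derived
direct image on the space of coefficients is represented by a minimal complex of
graded free modules, unique up to isomorphism. This is the Weyman complex. Its
terms are freely generated by the spaces
\begin{equation}\label{Eterms}
K_\nu(m)=\bigoplus_{I\subset E}H^{|I|-\nu}(X,m-d_I),
\end{equation}
and its determinant is the resultant, up to a nonzero constant \cite{Wey},
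\cite[Ch.~3, Thm.~4.11]{GKZ}. At a system with one simple common root, the
complex has homology in degrees $0$ and $1$. Hence $m$ is determinantal iff
$K_\nu(m)=0$ for all $\nu\ne0,1$.

\begin{Definition}
Fix $m\in\ZZ^r$. The \emph{thresholds} of group $k$ are the integers
$m_k+1,\dots,m_k+l_k$. Thresholds of different groups are counted separately, so
there are $n$ in all. Group $k$ is \emph{low} on $I\subset E$ if
$d_{I,k}\le m_k$, and \emph{high} on $I$ if $d_{I,k}>m_k+l_k$. The set $I$ is
\emph{live} if every group is low or high on it. With $k\in[r]$ and
$1\le j\le l_k$, put
$$
g(I)=\#\{(k,j): m_k+j<d_{I,k}\},\qquad g^+(I)=\#\{(k,j): m_k+j\le d_{I,k}\}.
$$
\end{Definition}

Thus $I$ is live iff $g(I)=g^+(I)$, and then $g(I)=l(A)$, where $A$ is the set of
groups that are high on $I$. By the formulae of K\"unneth and Bott,
$\mathcal O_X(m-d_I)$ has nonzero cohomology iff $I$ is live, and then only in
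degree $g(I)$. This proves the following lemma, also when zero degrees occur.

\begin{lemma}\label{Llive}
A vector $m$ is determinantal iff $|I|-g(I)\in\{0,1\}$ for every live set $I$.
\end{lemma}

Positivity of the degrees implies
\begin{equation}\label{Emono}
g(J)\ge g^+(I)\quad\mbox{whenever } I\subsetneq J .
\end{equation}

\section{A criterion for determinantal degree vectors}\label{Scrit}

Lemma~\ref{Llive} is hard to apply to mixed systems, because it is not clear which
sets are live. We replace it by inequalities that hold for all sets.

\begin{theorem}\label{Tcrit}
A vector $m\in\ZZ^r$ is determinantal iff
\begin{equation}\label{Ecrit}
g(I)\le|I|\le g^+(I)+1\quad\mbox{for all } I\subset E .
\end{equation}
\end{theorem}

\begin{proof}
The inequalities are sufficient by Lemma~\ref{Llive}. Conversely, let $m$ be
determinantal.

If the first inequality fails, take a maximal $I$ with $g(I)>|I|$. Then $I\ne E$,
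because $g\le n$, and $I$ is not live. For $i\notin I$, (\ref{Emono}) gives
$g(I\cup\{i\})\ge g^+(I)\ge g(I)+1>|I|+1$, contradicting maximality.

If the second inequality fails, take a minimal $I$ with $|I|>g^+(I)+1$. It is
nonempty and not live. For $i\in I$ we get
$g^+(I\setminus\{i\})\le g(I)\le g^+(I)-1$, contradicting minimality.
\end{proof}

The sets $\emptyset$ and $E$ give the bounds
\begin{equation}\label{Ebounds}
-1\le m_k\le d_{E,k}-l_k
\end{equation}
for every determinantal vector. For scaled systems the criterion describes all
determinantal vectors by a single sorting.

\begin{corollary}\label{Cscaled}
Suppose that $d_{ik}=s_id_k$, with $s_0\le\dots\le s_n$. Let
$\tau_1\le\dots\le\tau_n$ be the numbers $(m_k+j)/d_k$, for $k\in[r]$ and
$1\le j\le l_k$. Then $m$ is determinantal iff
$$
\sum_{i=n-p+2}^{n}s_i\le\tau_p\le\sum_{i=0}^{p}s_i,\qquad p=1,\dots,n.
$$
In the unmixed case, where all $s_i=1$, the condition is $|\tau_p-p|\le1$.
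\end{corollary}

\begin{proof}
For $|I|=p-1$, the inequality $g(I)\le|I|$ means $\sum_{i\in I}s_i\le\tau_p$. For
$|I|=p+1$, the inequality $|I|\le g^+(I)+1$ means $\tau_p\le\sum_{i\in I}s_i$.
The remaining inequalities in (\ref{Ecrit}) always hold.
\end{proof}

\section{Classification of determinantal degree vectors}\label{Sbox}

Let $\dmax_k(p)$ and $\dmin_k(p)$ be the sums of the $p$ largest and of the $p$
smallest numbers among $d_{0k},\dots,d_{nk}$. In the scaled case, the next
definition and lemma are due to \cite{EM}.

\begin{Definition}
For a permutation $\pi$ of $[r]$, put $L_k=\sum_{\pi(j)<\pi(k)}l_j$. The
\emph{box} $\BB^\pi$ is the set of $m\in\ZZ^r$ such that
\begin{equation}\label{Ebox}
\dmax_k(L_k+l_k-1)-l_k\;\le\; m_k\;\le\;\dmin_k(L_k+2)-1,\qquad k=1,\dots,r.
\end{equation}
\end{Definition}

The left inequality says that group $k$ is high on no set of size $L_k+l_k-1$.
The right one says that it is low on no set of size $L_k+2$.

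\begin{lemma}\label{Lbox}
Every vector in $\BB^\pi$ is determinantal.
\end{lemma}

\begin{proof}
The intervals $(L_k,L_k+l_k]$ partition $(0,n]$. Let $I$ be live. If $k$ is high
on $I$ then $L_k+l_k\le|I|$, and hence $g(I)\le|I|$. If $k$ is low on $I$ then
$L_k\ge|I|-1$, and hence $n-g(I)\le n+1-|I|$. Now apply Lemma~\ref{Llive}.
\end{proof}

In a scaled system the ratios $m_k/d_k$ order the groups. In general there is no
such order, and it has to be recovered from the criterion.

\begin{theorem}\label{Tbox}
Assume one of the following:
\begin{itemize}
\item[(a)] $l_k\ge3$ for all $k$;
\item[(b)] for all $k$, we have $l_k\ge2$ and at most $l_k-2$ of the degrees
$d_{0k},\dots,d_{nk}$ equal $1$.
\end{itemize}
Then the set of determinantal vectors is the disjoint union of the $r!$ boxes
$\BB^\pi$.
\end{theorem}

\begin{proof}
Let $m$ be determinantal. We use the following observation. If group $k$ is not
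low on $I$, and $I\subset J$, then it is high on $J$ as soon as
$|J\setminus I|\ge l_k$. Under (b), $|J\setminus I|\ge l_k-1$ is enough, because
any $l_k-1$ degrees in group $k$ add up to at least $l_k$.

We order the groups one at a time. Suppose that those in $S\subsetneq[r]$ have
been placed first and satisfy (\ref{Ebox}), and put $L=l(S)$. It suffices to show
that exactly one $k\notin S$ satisfies (\ref{Ebox}) with $L_k=L$. By the
observation, all groups in $S$ are high on every set of size at least $L+2$.
Under (b), they are high on every set of size at least $L+1$.

Let $k\notin S$ and $|J|=L+l_k-1$. Under either hypothesis, all groups in $S$ are
high on $J$. If $k$ were high on $J$ too, then $g(J)\ge L+l_k>|J|$, against
Theorem~\ref{Tcrit}. So the left inequality holds for every $k\notin S$.

Let $|I|=L+2$. Since $g^+(I)\ge L+1$, some group outside $S$ is not low on $I$. We
claim that this group is unique and independent of $I$. Any two sets of size
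$L+2$ are connected by exchanges of single elements. It is therefore enough to
rule out the following situation: $|I|=|I'|=L+2$, $|I\cup I'|\le L+3$, and there
are distinct $k,j\notin S$ with $k$ not low on $I$ and $j$ not low on $I'$. In
that situation $L+l_j+l_k\le n$, so the sets $J$ below exist.

Under (a), choose $J\supset I\cup I'$ of size $L+5$. Then $d_{J,k}\ge m_k+4$ and
$d_{J,j}\ge m_j+4$. Each of the two groups contributes at least three thresholds
to $g(J)$, so $g(J)\ge L+6>|J|$.
Under (b), choose $J\supset I\cup I'$ of size $L+1+\max\{l_j,l_k\}$. Both groups
are high on $J$, so $g(J)\ge L+l_j+l_k>|J|$.
Either conclusion contradicts Theorem~\ref{Tcrit}, and the claim follows.

Thus exactly one $k\notin S$ satisfies the right inequality. By induction $m$ lies
in exactly one box. Lemma~\ref{Lbox} gives the converse.
\end{proof}

It remains to decide which boxes are nonempty.

\begin{Definition}
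The \emph{excess} of group $k$ is $\epsilon_k=\dmax_k(l_k-1)-\dmin_k(2)-l_k+3$.
The group is \emph{exceptional} if $l_k=3$ and the degrees $d_{0k},\dots,d_{nk}$
take exactly two values, which are consecutive and occur at least three times
each.
\end{Definition}

An exceptional group has excess $2$. An unmixed system has no exceptional groups,
and $\epsilon_k=(l_k-3)(d_k-1)$, so that $\epsilon_k\le2$ iff $\delta_k\le2$.

\begin{lemma}\label{Lwidth}
Let $l_k\ge3$ and $0\le L\le n-l_k$. Let $N_k(L)$ be the number of integers $m_k$
that satisfy (\ref{Ebox}) with $L_k=L$.
If $\epsilon_k\ge3$, then $N_k(L)=0$.
If $\epsilon_k\le2$ and the group is not exceptional, then $N_k(L)=3-\epsilon_k$.
If it is exceptional, then $N_k(L)=1$ for $L\in\{0,n-l_k\}$, and $N_k(L)=0$
otherwise.
\end{lemma}

\begin{proof}
Omit the index $k$ and put $\Phi(L)=\dmax(L+l-1)-\dmin(L+2)$. Then
$N(L)=\max\{0,l-\Phi(L)\}$ and $l-\Phi(0)=3-\epsilon$. The function $\Phi$ is
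concave. It satisfies $\Phi(n-l-L)=\Phi(L)$, because $\dmax(p)+\dmin(n+1-p)$ does
not depend on $p$. Hence $\Phi(L)\ge\Phi(0)$, which gives the first claim.

Suppose that $\epsilon\le2$ and $\Phi$ is not constant. Then $\Phi(1)>\Phi(0)$,
which says that the $l$-th largest degree exceeds the third smallest degree $c$.
Therefore
$$
l-1\ge\Phi(0)\ge(l-1)(c+1)-2c=(l-3)c+l-1 .
$$
So $l=3$, the two largest degrees equal $c+1$, and the two smallest equal $c$.
The third largest is then $c+1$, and the group is exceptional. This gives the
second claim.

An exceptional group has $\Phi(0)=2$ and $\Phi(1)=3$. By concavity and symmetry,
$\Phi(L)\ge3$ for $0<L<n-l$.
\end{proof}

\begin{theorem}\label{Tclass}
Suppose that $l_k\ge3$ for all $k$. A determinantal vector exists iff
$\epsilon_k\le2$ for all $k$ and at most two groups are exceptional. In this case
the determinantal vectors are those of the boxes $\BB^\pi$ for which every
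exceptional group comes first or last. Their number is
$\kappa\prod_{k=1}^r(3-\epsilon_k)$, where $\kappa$ equals $r!$, $2(r-1)!$ or
$2(r-2)!$ according as there are zero, one or two exceptional groups.
\end{theorem}

\begin{proof}
Combine Theorem~\ref{Tbox}(a) and Lemma~\ref{Lwidth}. For the value of $\kappa$,
note that an exceptional group needs six polynomials, and so occurs only if
$r\ge2$.
\end{proof}

\begin{example}
Let $l=(3,3)$, with three polynomials of degree $(2,3)$ and four of degree
$(3,2)$. Both groups are exceptional, and the determinantal vectors are $(3,10)$
and $(11,3)$. Now let $l=(3,3,3)$, with five polynomials of degree $(2,3,2)$ and
five of degree $(3,2,3)$. Every excess is again $2$, but there is no
determinantal vector.

For the unmixed system with $l=(3,2)$ and degree $(2,3)$, Theorem~\ref{Tbox}(b)
gives two boxes of $3\cdot5$ vectors each. This accounts for the $30$ vectors
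found by computer in \cite[Sec.~7.2]{DE}.
\end{example}

\section{Groups of dimension one or two}\label{Shard}

The conditions of Theorem~\ref{Tclass} can be tested by inspection. This section
shows that no such test is to be expected for smaller factors. The input of our
decision problems is the list $(l_k)$ with the matrix $(d_{ik})$.

\subsection{Projective planes}

An instance of the \emph{partition problem} consists of positive integers
$c,w,w_1,\dots,w_s$ with $\sum_jw_j=cw$. It asks whether the $w_j$ can be divided
into $c$ classes, each of sum $w$. This problem contains \textsc{3-Partition}, so
it is NP-complete even with the numbers written in unary \cite{GJ}. Doubling $w$
and the $w_j$, we may assume that all $w_j\ge2$.

\begin{theorem}\label{Tplanes}
Deciding whether a determinantal vector exists is strongly NP-hard. This holds
even if all $l_k\ge2$ and $f_1,\dots,f_n$ have the same multidegree.
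\end{theorem}

\begin{proof}
Take $X=(\PP^2)^c\times\PP^{w_1}\times\dots\times\PP^{w_s}$, so that $n=c(w+2)$.
In each of the first $c$ groups, which we call planes, $f_0$ has degree $2(w+2)$
and the other polynomials have degree $2$. In the remaining groups, which we call
linear, all degrees are $1$. For a plane $t$, the value $d_{I,t}$ is $2|I|$ if
$0\notin I$, and $2(|I|+w+1)$ if $0\in I$.

Suppose that a partition exists. Let the thresholds of the linear groups in the
$t$-th class fill the $w$ integers from $(t-1)(w+2)+2$ to $t(w+2)-1$. For the
$t$-th plane, put $m_t=2t(w+2)-1$. A live set $I$ then has size $t(w+2)$ or
$t(w+2)+1$, with $0\le t\le c$. The planes $1,\dots,t$ are not low on $I$, and the
other planes are not high. Hence $g(I)=tw+2t$, and $m$ is determinantal by
Lemma~\ref{Llive}.

Conversely, let $m$ be determinantal, and number the planes so that
$m_1\le\dots\le m_c$. Let $G(p)$ count the thresholds of linear groups that are at
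most $p$, and put $\varphi(p)=p-G(p)$. Then $\varphi(0)\le0$ and
$\varphi(n+1)\ge2c+1$. Moreover $\varphi(p)-\varphi(p-1)\le1$, with equality iff
$p$ is not a linear threshold. Let $p_j$ be the least $p\ge0$ with
$\varphi(p)=j$. Then $1\le p_1<\dots<p_{2c}\le n$, and no $p_j$ is a linear
threshold.

Take a set $I\ni0$ of size $p_{2t-1}$. If plane $t$ were high on $I$, so would be
the planes before it, and $g(I)\ge G(p_{2t-1})+2t=|I|+1$. Next take a set
$I\not\ni0$ of size $p_{2t}$. If plane $t$ were low on $I$, so would be the planes
after it, and $g^+(I)\le G(p_{2t})+2t-2=|I|-2$. Theorem~\ref{Tcrit} excludes both
cases, so
$$
2(p_{2t-1}+w+1)\le m_t+2\le 2p_{2t}+1 .
$$
The open interval $(p_{2t-1},p_{2t})$ therefore contains
$G(p_{2t})-G(p_{2t-1})=p_{2t}-p_{2t-1}-1\ge w$ linear thresholds. There are $cw$
linear thresholds in all, so each of these $c$ intervals contains exactly $w$.
The thresholds of one group are consecutive and avoid the $p_j$, so they lie in a
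single interval. This gives a partition.
\end{proof}

\subsection{Projective lines}

A criterion that asks for a permutation satisfying inequalities such as
(\ref{Ebox}) places the existence problem in NP. We now show that there is no such
criterion in general, unless $\mathrm{NP}=\Sigma_2^p$. Numbers are written in
binary.

A Boolean formula in conjunctive normal form is \emph{var-satisfiable} if it stays
satisfiable when arbitrary occurrences of literals are negated. Szeider \cite{Sze}
proved that recognizing such formulae is $\Pi_2^p$-complete.

\begin{lemma}\label{Lmod}
Given $Q\ge2$ and $q_1,\dots,q_h\in\{1,\dots,Q\}$, it is $\Sigma_2^p$-hard to
decide whether some residue modulo $Q$ is not a subset sum of the $q_i$.
\end{lemma}

\begin{proof}
Take a formula whose $j$-th clause involves $e_j\ge1$ distinct variables. For an
assignment $\xi$, let $c_j(\xi)\in[0,2^{e_j})$ be the integer whose binary digits
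are the values of these variables. A choice of signs in the clause forbids exactly
one value of $c_j$, and every value can be forbidden.

Let $Q_j$ be the $e_j$-th power of the $j$-th prime and $Q=\prod_jQ_j$, so that
$\ZZ/Q=\prod_j\ZZ/Q_j$. For each variable, take the element whose $j$-th
coordinate is the coefficient of that variable in $c_j$. For each $j$, add
$O(\log Q_j)$ elements supported on the $j$-th coordinate, whose subset sums are
exactly $0,\dots,Q_j-2$. Then $(\tau_j)$ is a subset sum iff some $\xi$ satisfies
$c_j(\xi)\not\equiv\tau_j+1\pmod{Q_j}$ for all $j$. Since $Q_j\ge2^{e_j}$, every
residue is a subset sum iff the formula is var-satisfiable.
\end{proof}

\begin{theorem}\label{Tlines}
Deciding whether a determinantal vector exists is $\Sigma_2^p$-complete. This
holds even if $X=(\PP^1)^n$ and the matrix $(d_{ik})$ has only two distinct
columns.
\end{theorem}

\begin{proof}
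The problem lies in $\Sigma_2^p$ by (\ref{Ecrit}) and (\ref{Ebounds}). Given an
instance of Lemma~\ref{Lmod}, put $M=3Q$ and $n=2h+10$. Let
$(a_0,b_0)=(2Q+2,4Q+1)$. Let the pairs $(a_i,b_i)$, $1\le i\le n$, consist of the
$h$ pairs $(q_i,M-q_i)$, of $h+7$ copies of $(Q,2Q)$, and of three copies of
$(2Q,Q)$. Writing $a_I,b_I$ for the sums over $I$, we have
\begin{equation}\label{Esum}
a_I+b_I=M|I|\ \mbox{ if } 0\notin I,\qquad
a_I+b_I=M(|I|+1)+3\ \mbox{ if } 0\in I .
\end{equation}
Put $u=\lceil(a_1+\dots+a_n)/M\rceil$ and $v=n-u$. Let $f_i$ have degree $a_i$ in
$u$ of the groups and degree $b_i$ in the other $v$. Each group has one threshold,
which we call an $a$-threshold or a $b$-threshold accordingly.

\emph{Suppose that every residue is a subset sum,} and that $m$ is determinantal.
Let $x$ be an integer with $(h+2)Q\le x\le(h+7)Q$. There is a set $I\not\ni0$ with
$a_I=x$ that contains at least two copies of $(Q,2Q)$. Replace two of them by the
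index $0$. The new set $I'$ has $|I'|=|I|-1$, $a_{I'}=x+2$ and $b_{I'}=b_I+1$.
Hence $g(I')-g^+(I)$ is the number of $a$-thresholds equal to $x+1$, and it is
zero by (\ref{Ecrit}). So no $a$-threshold lies in $[(h+2)Q+1,(h+7)Q+1]$.

Now take $h+1$ copies of $(Q,2Q)$. Form $I_1$ by adding the index $0$, and $I_2$ by
adding the three copies of $(2Q,Q)$ instead. Both $a_{I_1}$ and $a_{I_2}$ lie in
the above interval, and $b_{I_2}<b_{I_1}$. Therefore
$h+3=|I_2|-1\le g^+(I_2)\le g(I_1)\le|I_1|=h+2$, which is absurd.

\emph{Suppose that $\theta\in\{1,\dots,Q\}$ is not a subset sum modulo $Q$.} For
all integers $i,j$ put
$$
s_i=(i-1)M+\theta+1,\qquad t_j=(j+1)M-\theta+1,\qquad\mbox{so that } s_i+t_j=(i+j)M+2 .
$$
Take $s_1,\dots,s_u$ as the $a$-thresholds and $t_1,\dots,t_v$ as the
$b$-thresholds. We verify (\ref{Ecrit}), noting that each of $a_0,\dots,a_n$ is at
most $M$.

Write $g(I)=i+j$, where $i$ counts $a$-thresholds and $j$ counts $b$-thresholds.
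Then $a_I>s_i$, also when $i=0$, since $s_0<0$. If $j=0$, then
$(i-1)M<a_I\le M|I|$. If $j>0$, then $(i+j)M+4\le a_I+b_I\le M(|I|+1)+3$. In both
cases $g(I)\le|I|$.

Now write $g^+(I)=i+j$ in the same way. We need $i+j\ge|I|-1$.
\begin{itemize}
\item Let $j=v$. As $a_E>(u-1)M+2Q+2$, we have
$a_I\ge a_E-M(n+1-|I|)\ge s_{|I|-v-1}$. Since $|I|-v-1\le u$, it follows that
$i\ge|I|-v-1$.
\item Let $j<v$ and $i=u$. As $b_0\ge M$ and $a_1+\dots+a_n\le uM$, we have
$M(|I|-u)\le b_I<t_{j+1}\le(j+2)M$. Hence $|I|-u\le j+1$.
\item Let $j<v$ and $i<u$. Then $a_I\le s_{i+1}-1$ and $b_I\le t_{j+1}-1$, so
$a_I+b_I\le(i+j+2)M$. If $i+j\le|I|-2$, then (\ref{Esum}) forces $0\notin I$ and
$a_I=s_{i+1}-1\equiv\theta\pmod Q$. This contradicts the choice of $\theta$.
\end{itemize}
So a determinantal vector exists iff some residue is not a subset sum.
\end{proof}

\section{Pure formulae}\label{Spure}

In this section the dimensions $l_k$ are arbitrary.

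\begin{Definition}
A determinantal vector is \emph{pure of type} $(p,p')$, where $0\le p<p'\le n+1$,
if every live set has size $p$ or $p'$. We speak of \emph{B\'ezout type} for
$(0,n+1)$, of \emph{Koszul type} for $(p,p+1)$, and of \emph{Sylvester type} for
$(0,1)$. Group $k$ is \emph{mixed} if $d_{0k},\dots,d_{nk}$ are not all equal.
\end{Definition}

The entries of a pure matrix have degree $p'-p$ in the coefficients. The
Sylvester type is the map $(h_0,\dots,h_n)\mapsto\sum h_if_i$. In \cite{DE} that
name is also used for the other Koszul-type maps.

By a \emph{chain} we mean sets $\emptyset=I_0\subset\dots\subset I_{n+1}=E$ with
$|I_j|=j$.

\begin{lemma}\label{Lchain}
Fix $k$ and an integer $\tau$. Suppose that every chain contains a set $I$ with
$d_{I,k}=\tau$. Then the sets with this property are exactly those of one size
$\lambda$. If $0<\lambda<n+1$, then group $k$ is not mixed.
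\end{lemma}

\begin{proof}
Let $d_{I,k}=\tau$. If $I$ is $\emptyset$ or $E$, it is the only such set.
Otherwise take any $i\in I$ and $i'\notin I$, and a chain through
$I\setminus\{i\}$, $I'=(I\setminus\{i\})\cup\{i'\}$ and $I\cup\{i'\}$. The degree
is below $\tau$ on the first of these sets and above $\tau$ on the last. Hence
$d_{I',k}=\tau$, that is, $d_{ik}=d_{i'k}$. So all degrees in the group are equal.
\end{proof}

A \emph{word} is an ordering of the $r$ groups and two identical marks. Give length
$l_k$ to group $k$ and length $1$ to a mark. The \emph{position} of an item is the
total length of the items before it.

\begin{theorem}\label{Tpure}
Let $e$ be the number of mixed groups. A pure vector exists iff $e\le2$ and
$d_{ik}=1$ for all $i$ whenever $l_k\ge2$. In this case the pure vectors are in
bijection with the words in which every mixed group is the first or the last item.
If group $k$ has position $\lambda_k$ and the marks have positions $p<p'$, then
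the vector has type $(p,p')$ and
$$
m_k=d_{I,k}-1\quad\mbox{for any } I \mbox{ with } |I|=\lambda_k .
$$
The numbers of pure vectors are as follows.
$$
\begin{array}{l|ccc}
 & e=0 & e=1 & e=2\\ \hline
\mbox{all types} & (r+2)!/2 & (r+1)! & r!\\
\mbox{Koszul type} & (r+1)! & 2\,r! & 2\,(r-1)!\\
\mbox{Sylvester type} & r! & (r-1)! & 0\\
\mbox{B\'ezout type} & r! & 0 & 0
\end{array}
$$
\end{theorem}

\begin{proof}
Let $m$ be pure of type $(p,p')$. We apply the count of \cite[Thm.~4.5]{DE} to each
chain. A chain has $n$ sets of size other than $p,p'$, and each of them attains a
threshold. There are $n$ thresholds, and each is attained at most once along a
chain. Hence each threshold is attained on every chain, and Lemma~\ref{Lchain}
assigns a size to it. This assignment is a bijection onto
$\{0,\dots,n+1\}\setminus\{p,p'\}$.

Let $l_k\ge2$. The thresholds $m_k+1$ and $m_k+2$ cannot have the sizes $0$ and
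$n+1$, since $d_{E,k}\ge3$. So the group is not mixed. Its common degree divides
both thresholds and thus equals $1$. In particular its $l_k$ sizes are consecutive.
A mixed group therefore has $l_k=1$, and its size is $0$ or $n+1$. Reading the
sizes in increasing order, with marks at $p$ and $p'$, we get a word of the stated
kind, and $m$ is given by the stated formula.

Conversely, let the degrees be as stated and take such a word. The formula defines
$m$ unambiguously, and the live sets are those of size $p$ or $p'$. On the former
$g=p$ and on the latter $g=p'-1$, so $m$ is determinantal and pure. The two
constructions are inverse to each other. The last three rows of the table count
the words whose marks are, respectively, adjacent, in the first two places, and at
the two ends.
\end{proof}

With zero degrees, mixed systems can have pure B\'ezout-type formulae, but no
simple classification should be expected.

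\begin{theorem}\label{Tzero}
If zero degrees are allowed, it is strongly NP-hard to decide whether a pure vector
of B\'ezout type exists. The same holds for the Sylvester type.
\end{theorem}

\begin{proof}
Given an instance of the partition problem, take
$X=(\PP^1)^c\times\PP^{w_1}\times\dots\times\PP^{w_s}$, so that $n=c(w+1)$. Let
$f_1,\dots,f_n$ be multilinear. Let $f_0$ have degree $w+1$ in the first $c$ groups
and degree $0$ in the others. Let $P$ and $W$ be the lists of thresholds of these
two families of groups, and let $P'$ be $P$ shifted by $-(w+1)$. Put
$j=|I\setminus\{0\}|$. A set $I\not\ni0$ is live iff $j\notin P\cup W$, and a set
$I\ni0$ is live iff $j\notin P'\cup W$.

As there are $n$ thresholds, the B\'ezout type requires $P\sqcup W=\{1,\dots,n\}$
and $P'\sqcup W=\{0,\dots,n-1\}$. Then $P'=\{0\}\cup(P\setminus\{n\})$, which
forces $P=\{t(w+1):1\le t\le c\}$.

The Sylvester type requires $P'\sqcup W=\{1,\dots,n\}$ and
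$P\cup W\supset\{2,\dots,n\}$. Then $P'\setminus\{1\}\subset P$, which forces
$P'=\{1+t(w+1):0\le t<c\}$.

In both cases $W$ consists of $c$ separate runs of $w$ consecutive integers. The
thresholds of the last $s$ groups can fill these runs iff a partition exists. If
they do, then in the first case the live sets are $\emptyset$ and $E$, with $g=0$
and $g=n$. In the second case they are the sets of size at most one, with $g=0$.
By Lemma~\ref{Llive}, both vectors are determinantal.
\end{proof}

\section{Explicit matrices}\label{Sexplicit}

We now write down the differential for an arbitrary vector $m$. Let $R$ be the
polynomial ring over $\ZZ$ in the coefficients of the $f_i$. The variables of group
$k$ are $x_{k0},\dots,x_{kl_k}$. Give each variable $z$ a companion $z'$, and put
$\nabla_zh=(h-h|_{z=z'})/(z-z')$.

\begin{Definition}
Let $U=(U_0,\dots,U_s)$ be a sequence of disjoint sets of variables. Let $\Delta_t$
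substitute $z'$ for each $z\in U_0\cup\dots\cup U_{t-1}$, and apply $\nabla_z$ for
each $z\in U_t$. Put $\Bez_U(h_0,\dots,h_s)=\det(\Delta_th_i)_{0\le t,i\le s}$.

A \emph{scheme} for $C\subset[r]$ is built as follows. Start from the partition of
$\{0,\dots,l(C)\}$ into singletons. For each $k\in C$, in increasing order, choose
$l_k+1$ consecutive blocks, pick elements $t_{k0}<\dots<t_{kl_k}$, one in each of
them, and merge these blocks. Let $b_k$ be the number of blocks then lying to the
right of the merged one. We identify the scheme with the sequence of sets
$U_t=\{x_{kj}:t_{kj}=t\}$, and put
$$
\sgn U=(-1)^{\sum_{k\in C}l_kb_k},\qquad B_C=\sum_{U}\sgn U\cdot\Bez_U ,
$$
where the sum runs over all schemes for $C$.
\end{Definition}

Thus $B_\emptyset(h)=h$, and $B_{\{k\}}$ is the classical Bezoutian in group $k$.

For a set $\sigma$ of variables, let $M_\sigma$ be the $R$-span of the Laurent
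monomials whose negative exponents are exactly those of the variables in $\sigma$.
For a polynomial $h$ and $V\subset\sigma$, let
$h_V:M_\sigma\to M_{\sigma\setminus V}$ be the corresponding component of
multiplication by $h$. The maps $h_\emptyset$ make $M_\sigma$ a module over the
polynomial ring. A polynomial $B$ in the variables and the companions of $V$ also
defines a map $u\mapsto B*u$ from $M_\sigma$ to $M_{\sigma\setminus V}$. Namely,
write a monomial as $u=u_1\prod_{z\in V}z^{-\beta_z-1}$, with $u_1$ free of $V$.
Multiply $u_1$ by the coefficient of $\prod_{z\in V}(z')^{\beta_z}$ in $B$, and keep
the terms that lie in $M_{\sigma\setminus V}$.

\begin{lemma}\label{Lkernel}
If $V=U_0\sqcup\dots\sqcup U_s\subset\sigma$ and $u\in M_\sigma$, then
$(h_0)_{U_0}\cdots(h_s)_{U_s}u=\bigl(\prod_t\Delta_th_t\bigr)*u$.
\end{lemma}

\begin{proof}
We may assume that $u$ and the $h_t$ are monomials. Both sides then factor over the
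variables, so consider one variable $z$, with $h_t=z^{a_t}$ and $a=\sum a_t$. If
$z\notin V$, both sides equal $(z^a)_\emptyset u$. If $z\in U_t$ and
$u=z^{-\beta-1}$, both sides equal $z^{a-\beta-1}$ when
$\sum_{i>t}a_i\le\beta<\sum_{i\ge t}a_i$, and vanish otherwise.
\end{proof}

The next lemma eliminates one group. Its proof is a standard zigzag in a double
complex; cf.\ \cite[Lem.~3.5]{EFS}. Let $T$ be the coordinate ring over $R$ of a
product $Y$ of projective spaces, possibly with no factors. Let $(F,D)$ be a
bounded complex of finitely generated free multigraded modules over
$S=T[z_0,\dots,z_l]$. Write $M_j$ for $M_{\{z_0,\dots,z_{j-1}\}}$, so that $M_0=S$.
Let $D_j:F\otimes M_{j+1}\to F\otimes M_j$ be obtained by replacing each entry $h$
of $D$ by $h_{\{z_j\}}$.

\begin{lemma}\label{Lpush}
Consider $F\oplus(F\otimes M_{l+1})$, with $F_\nu\otimes M_{l+1}$ in homological
degree $\nu-l$, and
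$$
D'(v,u)=\bigl(Dv+D_0D_1\cdots D_lu,\;(-1)^lDu\bigr).
$$
Its part of degree zero in the $z_j$ is a complex of finitely generated free
$T$-modules. It represents the derived direct image of $F$ along
$\PP^l\times Y\to Y$.
\end{lemma}

\begin{proof}
Let $N_j=M_j[z_j^{-1}]$, which is $M_j\oplus M_{j+1}$ as a $T$-module. For $j<l$,
let $\omega:N_j\to N_{j+1}$ be the projection onto $M_{j+1}$ followed by the
inclusion, and put $\omega=0$ on $N_l$. The complex of $S$-modules
$N_0\to\dots\to N_l$ has cohomology $S$ at $N_0$, $M_{l+1}$ at $N_l$, and none
elsewhere. The sheaf of $M_{l+1}$ is zero, so the sheaves of the $N_j$ resolve the
structure sheaf. As $z_j$ acts invertibly on $N_j$, its sheaf is a direct image
from the chart $z_j\ne0$, which is affine over $Y$. Hence the derived direct image
of $F$ is represented by the degree zero part of $\bigoplus_jF\otimes N_j$, with
differential $\partial=(-1)^jD+\omega$.

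Let $s_j:F\otimes M_{j+1}\to F\otimes N_j$ be the inclusion. Then $Ds_j=s_jD+D_j$,
and $D^2=0$ gives $DD_j=-D_jD$. In particular $(D')^2=0$. Put
$u_j=D_{j+1}\cdots D_lu$ and $c_j=(-1)^{j(j-1)/2}$, and define
$\Psi(v,u)=v+\sum_{j=0}^lc_js_ju_j$. Then
$$
\partial\Psi(v,u)=Dv+\sum_{j=0}^l(-1)^jc_j\,(s_jDu_j+u_{j-1})+\sum_{j=0}^{l-1}c_ju_j ,
$$
where $u_j$ without $s_j$ is viewed in $F\otimes N_{j+1}$. Since
$(-1)^jc_j=-c_{j-1}$ for $j\ge1$, these terms cancel, except for
$u_{-1}=D_0\cdots D_lu$. Since $Du_j=(-1)^{l-j}(Du)_j$, what remains is
$\Psi D'(v,u)$. So $\Psi$ is a chain map. Filter both complexes by the homological
degree in $F$. On the graded pieces, $\Psi$ identifies
$F_\nu\oplus(F_\nu\otimes M_{l+1})$ with the cohomology of
$F_\nu\otimes N_\bullet$. Hence $\Psi$ is a quasi-isomorphism.
\end{proof}

Let $I$ be live, and let $A$ be the set of groups that are high on it. The summand
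of $I$ in (\ref{Eterms}) has the basis $e_I\otimes u$. Here $e_I$ is a basis vector
of the exterior algebra on $e_0,\dots,e_n$, and $u$ runs over the monomials of
degree $m-d_I$ whose negative exponents are exactly those of the groups in $A$. Let
$\iota_i$ be the contraction dual to $e_i$. For disjoint $A',C\subset[r]$ put
$$
\eta(A',C)=\prod_{a\in A'}(-1)^{l_a(1+l(C_{>a}))},\qquad C_{>a}=\{k\in C:k>a\}.
$$

\begin{theorem}\label{Texplicit}
For every $m$, the differential of the Weyman complex can be taken to be
$$
e_I\otimes u\;\longmapsto\;\sum_{C\subset A}\eta(A\setminus C,C)
\sum_{i_0<\dots<i_{l(C)}}\iota_{i_0}\cdots\iota_{i_{l(C)}}e_I\otimes
B_C(f_{i_0},\dots,f_{i_{l(C)}})*u ,
$$
where $*$ refers to the variables of the groups in $C$. If $m$ is determinantal,
the determinant of this map is the resultant, up to sign.
\end{theorem}

\begin{proof}
Put $\vartheta_V=\sum_i(f_i)_V\,\iota_i$. Starting from the twisted Koszul complex,
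whose differential is $\vartheta_\emptyset$, apply Lemma~\ref{Lpush} to the groups
$1,\dots,r$ in turn. After $k$ steps, the summands are indexed by the sets
$A\subset\{1,\dots,k\}$ of groups with negative exponents. We claim that the only
blocks of the differential go from $A$ to $A\setminus C$, with $C\subset A$, and
equal
\begin{equation}\label{Eblock}
\eta(A\setminus C,C)\sum_{U}\sgn U\cdot\vartheta_{U_0}\cdots\vartheta_{U_{l(C)}},
\end{equation}
where $U$ runs over the schemes for $C$.

Consider step $k$. Blocks with $k\notin A$ are unchanged, and blocks with
$k\in A\setminus C$ are multiplied by $(-1)^{l_k}$, as $\eta$ requires. Blocks with
$k\in C$ come from $D_0\cdots D_{l_k}$. Expand this product over the decompositions
$C\setminus\{k\}=C^0\sqcup\dots\sqcup C^{l_k}$, where the factor $D_j$ removes
$C^j$. Multiplication never lowers an exponent. So in each product in
(\ref{Eblock}), the exponent of $x_{kj}$ becomes non-negative at exactly one factor,
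and passing from $D$ to $D_j$ adds $x_{kj}$ to one of the sets $U_t$, in all
possible ways. A term of the expansion thus consists of schemes for
$C^0,\dots,C^{l_k}$, placed side by side, with one element picked in each. This is
precisely a scheme for $C$, and it has $b_k=0$.

The sign of the term is the product of the signs of the smaller schemes and of the
numbers $\eta((A\setminus C)\cup C^0\cup\dots\cup C^{j-1},C^j)$. For
$a\in A\setminus C$, the exponents of $(-1)^{l_a}$ add up to
$\sum_j(1+l(C^j_{>a}))=1+l(C_{>a})$, as required. For $a\in C^i$, the exponent
$b_a$ of the smaller scheme is increased by $\sum_{j>i}(1+l(C^j_{>a}))$. This is
the number of blocks in the schemes to its right at the time when $a$ is treated.
The claim follows.

Since the $\iota_i$ anticommute, Lemma~\ref{Lkernel} turns (\ref{Eblock}) into the
stated formula. The final complex represents the derived direct image over $R$, and
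its entries have no constant term. It is therefore minimal, and gives the Weyman
complex after extension of scalars.

If $m$ is determinantal, the determinant is thus an integer times the resultant,
normalized to have relatively prime integer coefficients. Over an algebraically
closed field of any characteristic, there are systems with no common root, and the
complex is exact at them. So no prime divides that integer.
\end{proof}

\section{Two examples}\label{Sexamples}

\subsection{A determinantal vector outside the boxes}

Let $l=(2,2)$, with $f_0$ of degree $(8,1)$ and $f_1,\dots,f_4$ of degree $(2,1)$.
The first group has excess $5$, and both boxes are empty. Nevertheless, the proof
of Theorem~\ref{Tplanes}, with $c=1$ and $w=2$, yields the determinantal vector
$m=(7,1)$. The complex is
$$
H^0(5,0)^4\oplus H^4(-9,-4)\longrightarrow H^0(7,1)\oplus H^4(-7,-3)^4 ,
$$
and its matrix has dimension $84+84=108+60=168$. The diagonal blocks are a
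Sylvester matrix and a transposed Sylvester matrix. The block from $H^4(-9,-4)$ to
$H^0(7,1)$ contains coefficients of $B_{\{1,2\}}(f_0,\dots,f_4)$. The determinant
has degree $84+60+5\cdot24=264$, which is the degree $24+4\cdot60$ of the
resultant. Thus $l_k\ge2$ alone is not enough in Theorem~\ref{Tbox}.

\subsection{Two projective lines}

Let $l=(1,1)$, with variables $x_0,x_1$ and $z_0,z_1$. There are four schemes for
$\{1,2\}$. Separating the sets $U_t$ by bars, we get, for all degrees,
$$
B_{\{1,2\}}=\Bez_{z_0|x_0z_1|x_1}+\Bez_{z_0|x_0|x_1z_1}
-\Bez_{x_0z_0|x_1|z_1}-\Bez_{x_0|x_1z_0|z_1}.
$$
For three bilinear forms, number the monomials $x_0z_0,x_0z_1,x_1z_0,x_1z_1$ from
$0$ to $3$, and let $[ijk]$ denote the maximal minors of the coefficient matrix. For
$m=(0,1)$, Theorem~\ref{Texplicit} selects the coefficients of $z_ix_j'$. They form
Dixon's classical matrix
$$
\left[\begin{array}{cc} {[012]} & -{[023]}\\ {[013]} & -{[123]}\end{array}\right].
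$$

\section{Further work}

Outside the hypotheses of Theorem~\ref{Tbox} and Corollary~\ref{Cscaled}, hybrid
formulae are described here only by the criterion of Theorem~\ref{Tcrit}. Our
hardness proofs use many groups, so a closed description may still exist for each
fixed $r$. We do not know whether the problem of Theorem~\ref{Tlines} stays
$\Sigma_2^p$-hard when the degrees are written in unary. Finally, the question in
\cite{DE} of locating the smallest determinantal formula in advance is not settled
here. When all $l_k\ge3$, Theorem~\ref{Tclass} reduces it to comparing at most
$3^rr!$ explicit vectors, whatever the degrees.

\end{document}
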